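\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\T{\mathrm{T}}
\def\Ric{\mathrm{Ric}}
\def\di{\mathrm{d}}
\def\dv{\mathrm{div}}
\def\vol{\mathrm{vol}}
\def\cW{\mathcal{W}}
\def\cR{\mathcal{R}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\bM{\overline{M}}
\def\bg{\bar g}
\let\<\langle
\let\>\rangle

\begin{document}

\title[Simple Weyl eigenvalues on Poincaré--Einstein manifolds]{Poincaré--Einstein four-manifolds with simple largest Weyl eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed Einstein four-manifold whose self-dual Weyl tensor $W^+$ has a simple largest eigenvalue is known to be conformally Kähler, up to a double cover. In this note we find the exact obstruction to the same statement for Poincaré--Einstein metrics: it is a non-negative conformally invariant integral over the boundary. When the conformal infinity is conformally flat, the obstructions for the two orientations are opposite. We deduce, without assuming any symmetry or prescribing the topology, that a Poincaré--Einstein metric with conformally flat infinity and $\det W^\pm\ge 0$ is either hyperbolic or belongs to the Kerr--anti-de Sitter family and its cohomogeneity one limits.
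\end{abstract}
\maketitle

\section{Introduction}

A connected oriented Riemannian four-manifold $(M,g)$ with $\Ric=-3g$ is called \emph{Poincaré--Einstein} if $M$ is the interior of a compact manifold $\bM$ with non-empty boundary $\Sigma$, and $\bg:=\rho^2g$ extends to a smooth metric on $\bM$ for some defining function $\rho$ of $\Sigma$. The conformal class of $h:=\bg|_{\T\Sigma}$ is the \emph{conformal infinity} of $g$.

The basic examples with conformally flat infinity are the convex cocompact hyperbolic manifolds and the Riemannian anti-de Sitter black holes, namely the Kottler and Kerr--anti-de Sitter metrics. These black holes are conformally Kähler with respect to both orientations. By a theorem of Derdziński \cite{d1983}, this property can be read off the spectra of the two halves $W^\pm$ of the Weyl tensor: an Einstein metric for which $W^+$ is non-zero and has a double eigenvalue everywhere is locally conformally Kähler.

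On closed manifolds, an open condition on the spectrum already suffices. Wu \cite{w2021} proved this for the condition $\det W^+>0$, and LeBrun \cite{l2021} gave a second proof and weakened the inequality. Recently Catino and Dameno \cite{cd2026} reached the optimal hypothesis, which is that the largest eigenvalue of $W^+$ be simple. The method extends to complete Ricci-flat metrics when the flux at infinity tends to zero \cite{bgl2024}, \cite{cd2026}, and has an infinitesimal version \cite{aa2026}.

None of these results covers Poincaré--Einstein metrics. In this setting, Li and Liu \cite{ll2025} have constructed and studied large families of metrics which are assumed from the start to be conformally Kähler, and the linearized Einstein equations at the Kottler metrics were analyzed in \cite{cdk2017}. We address here the following question: \emph{Which Poincaré--Einstein metrics with simple largest Weyl eigenvalue are conformally Kähler?} The answer cannot be expected to be the same as in the closed case, since the hypothesis is open, whereas the conclusion produces a conformal Killing field on $\Sigma$.

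The rescaled Weyl tensor $\cW:=\rho^{-1}W^{\bg}$ extends smoothly to $\bM$. Let $\nu$ be the inward unit normal of $\Sigma$, and orient $\Sigma$ so that $\nu$ followed by a positive basis of $\T\Sigma$ is positive. Contraction with $\nu$ identifies $\Lambda^+$ with $\T\Sigma$, so $\cW^+$ induces a trace-free symmetric endomorphism of $\T\Sigma$. Let $\mu_1\ge\mu_2\ge\mu_3$ be its eigenvalues and $(u,v_2,v_3)$ a corresponding positive orthonormal basis of eigenvectors. If $\mu_1$ is simple, then $u$ is smooth up to sign, and we set
\begin{equation}\label{defH}
\cH^+:=\int_\Sigma \mu_1^{-1/3}(\mu_3-\mu_2)\,(\cL_uh)(v_2,v_3)\,\vol_h .
\end{equation}
The integrand does not depend on the choice of the eigenbasis, and $\cH^+$ does not depend on the choice of $\rho$. Our first result holds for any conformal infinity.

\begin{thm}\label{thm1}
Let $(M,g)$ be a Poincaré--Einstein four-manifold such that the largest eigenvalue of $\cW^+$ is simple at every point of $\bM$. Then $\cH^+\ge0$, and the following assertions are equivalent:
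\begin{enumerate}
\item[$(i)$] $\cH^+=0$.
\item[$(ii)$] The foliation of $\Sigma$ spanned by $u$ is conformal, i.e. the restriction of $\cL_uh$ to $u^\perp$ is a multiple of the metric.
\item[$(iii)$] Up to a double cover, $g$ is conformal to a Kähler metric compatible with the orientation.
\end{enumerate}
\end{thm}

In the main result, no assumption is made on $u$, and the Weyl tensor is allowed to vanish, both in the interior and at infinity. We consider the condition:

\medskip
$(S)$ There is a constant $c<1$ such that at every point of $M$, and for each of $W^+$ and $W^-$, the middle eigenvalue is at most $c$ times the largest one.
\medskip

It holds with $c=0$ when $\det W^+\ge0$ and $\det W^-\ge0$.

\begin{thm}\label{thm2}
Let $(M,g)$ be a non-hyperbolic Poincaré--Einstein four-manifold with locally conformally flat infinity, satisfying $(S)$. Then $\bM$ is a disc bundle over a closed surface. Moreover, near every point of a dense open set, $g$ has one of the following forms, with $m>0$ and $r>|p|$:
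\begin{enumerate}
\item[$(i)$] The Kerr--anti-de Sitter metric
\begin{equation}\label{carter}
g=(r^2-p^2)\Big(\frac{\di r^2}{P(r)}+\frac{\di p^2}{Q(p)}\Big)+\frac{P(r)(\di\tau+p^2\di\sigma)^2+Q(p)(\di\tau+r^2\di\sigma)^2}{r^2-p^2},
\end{equation}
where $P(r)=r^4+b_2r^2-2mr+b_0$ and $Q(p)=-(p^4+b_2p^2+b_0)$ for some constants $b_0,b_2$.
\item[$(ii)$] The metric
\begin{equation}\label{bolt}
g=(r^2-p^2)\Big(\frac{\di r^2}{P(r)}+g_\kappa\Big)+\frac{P(r)}{r^2-p^2}\,\vartheta^2,\qquad \di\vartheta=2p\,\vol_{g_\kappa},
\end{equation}
where $p$ is a constant and $g_\kappa$ is a surface metric of constant curvature $\kappa$. Here either $p=0$ and $P(r)=r^4+\kappa r^2-2mr$ (Kottler metrics), or $\kappa=4p^2>0$ and $P(r)=(r^2-p^2)^2-2mr$ (Taub--bolt metrics with round infinity).
\end{enumerate}
\end{thm}

Conversely, the Weyl tensors $W^\pm$ of these metrics have eigenvalues $m(r\pm p)^{-3}(2,-1,-1)$, so they satisfy $(S)$. The bound $c<1$ is optimal. Indeed, the Kottler metrics of negative mass over surfaces of genus at least $2$ have conformally flat infinity, and their largest Weyl eigenvalues are double. We stress that $(S)$ is a genuine hypothesis: the classification of \emph{all} Poincaré--Einstein metrics with conformally flat infinity is not settled here.

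We now outline the argument. The eigenform of the largest eigenvalue of $\cW^+$ defines an almost Hermitian structure, which we normalize as in \cite{l2021}. A Bochner-type formula shows that its Lee form has non-negative divergence. This is a pointwise version of the integral identity in \cite{cd2026}, and we include a short proof. The new ingredients concern the boundary:
\begin{itemize}
\item The flux of the Lee form through $\Sigma$ does not decay, but it can be computed from tangential data alone. This gives \eqref{defH} and Theorem~\ref{thm1}.
\item The flux is odd with respect to the orientation, and $\cW^+$ and $\cW^-$ agree on $\Sigma$ when $\Sigma$ is conformally flat. The two fluxes then cancel. A second cancellation of the same kind controls the zeros of $\cW^\pm$ up to the boundary.
\item The Killing fields of the two resulting Kähler metrics agree on $\Sigma$, hence everywhere. This yields a closed conformal Killing $2$-form, which determines the metric.
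\end{itemize}

\section{Preliminaries}

\subsection{The rescaled Weyl tensor}\label{s21}
We choose $\rho$ to be a geodesic defining function near $\Sigma$ (see \cite{gl1991}). Then $\nu=\mathrm{grad}\,\rho$ along $\Sigma$, and $\Sigma$ is totally geodesic in $(\bM,\bg)$. Unless otherwise stated, all objects refer to $\bg$, which we use to identify vectors with $1$-forms, and $2$-forms with skew-symmetric endomorphisms. We denote by $s$ the scalar curvature and set $\Delta:=\dv\circ\mathrm{grad}$. The curvature operator $\cR$ is normalized to be the identity on the unit sphere, and $W^\pm$ are viewed as endomorphisms of $\Lambda^\pm$.

The Weyl tensor of the Einstein metric $g$ is divergence-free. By the conformal covariance of this equation (see e.g. \cite{l2021}, \cite{cd2026}), we have $\delta(\rho^{-1}W)=0$, that is
\begin{equation}\label{divW}
\rho\,\delta W=-W(\mathrm{grad}\,\rho,\cdot,\cdot,\cdot).
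\end{equation}
Thus $W(\nu,\cdot,\cdot,\cdot)=0$ on $\Sigma$, which in dimension four implies that $W=0$ on $\Sigma$. Consequently $\cW=\rho^{-1}W$ is smooth on $\bM$, and $\delta\cW^\pm=0$. The Weyl endomorphisms of $g$ are equal to $\rho^3\cW^\pm$.

The maps $v\mapsto\nu\wedge v\pm *_hv$ identify $\T\Sigma$ with $\Lambda^\pm|_\Sigma$. They are parallel, because $\Sigma$ is totally geodesic.

\begin{lemma}\label{lcf}
If $h$ is locally conformally flat, then $\cW^+$ and $\cW^-$ induce the same endomorphism of $\T\Sigma$.
\end{lemma}

\begin{proof}
The difference of the two endomorphisms is determined by the components $\cW(\nu,X,Y,Z)$ with $X,Y,Z\in\T\Sigma$. By \eqref{divW}, these are the tangential components of $-\delta W$, which is a constant multiple of the Cotton tensor of $\bg$. Since $\Sigma$ is totally geodesic and $W=0$ on $\Sigma$, the Gauss equation shows that the Schouten tensor of $\bg$ restricts to that of $h$. The same therefore holds for the Cotton tensors, and the Cotton tensor of $h$ vanishes.
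\end{proof}

\subsection{Frames of self-dual forms}
Let $\omega_1,\omega_2,\omega_3$ be a local orthogonal frame of $\Lambda^+$ with $|\omega_i|^2=2$, such that the corresponding almost complex structures satisfy $J_1J_2=J_3$. In what follows $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. We define $1$-forms $\alpha_i$ and $\xi_i$ by
\[
\nabla\omega_i=\alpha_k\otimes\omega_j-\alpha_j\otimes\omega_k,\qquad \xi_i:=-J_i\alpha_i .
\]
Since $*(\beta\wedge\omega_i)=J_i\beta$ for every $1$-form $\beta$, we have
\begin{equation}\label{wedge}
\alpha_i\wedge\omega_i=*\xi_i,\qquad \alpha_k\wedge\omega_j=\xi_k\wedge\omega_i,\qquad \alpha_j\wedge\omega_k=-\xi_j\wedge\omega_i .
\end{equation}
The next formulas go back to \cite{d1983}.

\begin{lemma}\label{frames}
The following relations hold:
\begin{align}
\di\omega_i&=(\xi_j+\xi_k)\wedge\omega_i,\label{domega}\\
\dv\,\xi_i&=-\<\cR\omega_i,\omega_i\>+\<\xi_i,\xi_j+\xi_k\>-\<\xi_j,\xi_k\>.\label{divxi}
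\end{align}
If $\cW^+\omega_i=\mu_i\omega_i$ near some point $x$, and $\omega_j,\omega_k$ are eigenforms of $\cW^+$ at $x$ with eigenvalues $\mu_j,\mu_k$, then at $x$ we have
\begin{equation}\label{dmu}
\di\mu_i=(\mu_j-\mu_i)\xi_k+(\mu_k-\mu_i)\xi_j .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{domega} follows directly from \eqref{wedge}. The curvature of $\Lambda^+$ is given by $\di\alpha_i+\alpha_j\wedge\alpha_k=-\cR\omega_i$. We wedge this equality with $\omega_i$. By \eqref{wedge} and \eqref{domega},
\[
\di\alpha_i\wedge\omega_i=\di(\alpha_i\wedge\omega_i)+\alpha_i\wedge\di\omega_i=\big(\dv\,\xi_i-\<\xi_i,\xi_j+\xi_k\>\big)\vol,
\]
and $\alpha_j\wedge\alpha_k\wedge\omega_i=\xi_k\wedge\alpha_j\wedge\omega_j=\<\xi_j,\xi_k\>\vol$. This proves \eqref{divxi}.

As $\delta\cW^+=0$, the $\Lambda^+$-valued self-dual form $\sum_l\cW^+\omega_l\otimes\omega_l$ is $\di^\nabla$-closed. The $\omega_i$-component of this equation reads
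\[
\di(\cW^+\omega_i)=\alpha_k\wedge\cW^+\omega_j-\alpha_j\wedge\cW^+\omega_k .
\]
Together with \eqref{wedge} and \eqref{domega}, this gives \eqref{dmu}, because wedging with $\omega_i$ is injective on $1$-forms.
\end{proof}

\begin{remark}\label{conf}
By \eqref{domega}, the forms $\xi_i$ associated with a conformal metric $f^2\bg$ and the frame $f^2\omega_i$ are $\xi_i+\di\log f$.
\end{remark}

\subsection{Conformal Killing $2$-forms}\label{s23}
A $2$-form $\psi$ on a Riemannian four-manifold is \emph{conformal Killing} if $\nabla_X\psi=\frac13X\lrcorner\,\di\psi-\frac13X\wedge\delta\psi$ for all $X$. We need two facts from \cite{s2003}. First, if $\psi$ is conformal Killing for some metric, then $f^3\psi$ is conformal Killing for this metric multiplied by $f^2$. Second, $\psi$ is a component of a parallel section of a vector bundle of finite rank, for a linear connection which is canonically defined by the metric.

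We will also use the local classification of Einstein metrics carrying a closed conformal Killing form \cite{kfk2008}, \cite{hoy2008}, \cite{hoy2009}. In dimension four it leads to Carter's metrics \cite{c1968} and their limits.

\begin{prop}\label{local}
Let $g$ be a four-dimensional Riemannian metric with $\Ric=-3g$, and let $\phi=r\,e^1\wedge e^2+p\,e^3\wedge e^4$ be a closed conformal Killing form, where $\{e^i\}$ is an orthonormal coframe, $r>|p|$ and $\di r\neq0$. Assume that $\di r\wedge\di p\ne0$ or that $p$ is constant. Then there are polynomials
\[
P(z)=z^4+b_2z^2-2mz+b_0,\qquad Q(z)=-(z^4+b_2z^2-2nz+b_0)
\]
such that $g$ is locally given by \eqref{carter} in the first case, and by \eqref{bolt} in the second. In the second case, $Q(p)=Q'(p)=0$ and $\kappa=b_2+6p^2$.
\end{prop}

\section{The Lee form of the largest eigenform}

Let $\mu_1\ge\mu_2\ge\mu_3$ denote the eigenvalues of $\cW^+$ on $\bM$, and let $\Omega\subset\bM$ be the open set where $\mu_1>\mu_2$. On $\Omega$ we write
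\[
\mu_1=f^3,\qquad\mu_2=\big(-\tfrac12+t\big)f^3,\qquad\mu_3=\big(-\tfrac12-t\big)f^3,\qquad L:=\di\log f,
\]
with $f>0$ and $0\le t<\frac32$. The functions $f$ and $t^2$ are smooth on $\Omega$. So is, up to sign, the eigenform $\omega_1$ of $\mu_1$ with $|\omega_1|^2=2$. The \emph{Lee form} $\theta\in\Omega^1(\Omega)$ is defined by
\[
\di(f^2\omega_1)=\theta\wedge f^2\omega_1 .
\]

Given $x\in\Omega$, we complete $\omega_1$ to a local frame which diagonalizes $\cW^+$ at $x$, and we set $Y:=\frac13(\xi_3-\xi_2)$ at $x$. Equation \eqref{dmu} for $i=1$ reads $3L=-(\frac32-t)\xi_3-(\frac32+t)\xi_2$. Using also \eqref{domega}, we get at $x$
\begin{equation}\label{xiY}
\xi_2=-L-\big(\tfrac32-t\big)Y,\qquad\xi_3=-L+\big(\tfrac32+t\big)Y,\qquad\theta=\xi_2+\xi_3+2L=2tY .
\end{equation}
In particular $(\frac92+2t^2)|Y|^2=|\xi_2+L|^2+|\xi_3+L|^2$. By Remark~\ref{conf}, the right-hand side is, up to a smooth positive factor, the square norm of the covariant derivative of $f^2\omega_1$ with respect to $f^2\bg$. Hence $|Y|^2$ is a well-defined smooth function on $\Omega$, and it vanishes identically if and only if $(f^2\bg,J_1)$ is Kähler. We set
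\[
q:=\big(\tfrac94-t^2\big)|Y|^2+\tfrac43\,\rho f^3t^2\ \ge 0 .
\]

\begin{lemma}\label{bochner}
On $\Omega$ we have
\begin{align}
\dv(f^2\theta)&=2f^2q,\label{main}\\
\Delta f&\ge\big(\tfrac s6-\rho f^3\big)f .\label{sub}
\end{align}
\end{lemma}

\begin{proof}
By continuity, it is enough to work on the dense open subset where $t$ is either positive or locally zero. There $\cW^+$ has smooth local eigenframes, and $\<\cR\omega_i,\omega_i\>=2\rho\mu_i+\frac s6$. Taking the difference of \eqref{dmu} for $i=2$ and $i=3$, we find
\[
\di(2tf^3)=f^3\Big(-4t\,\xi_1+\big(\tfrac32-t\big)\xi_3-\big(\tfrac32+t\big)\xi_2\Big),
\]
which by \eqref{xiY} becomes
\begin{equation}\label{dt}
\di t=-2tL-2t\,\xi_1+\big(\tfrac94-t^2\big)Y .
\end{equation}
The difference of \eqref{divxi} for $i=3$ and $i=2$ gives
\begin{equation}\label{divY}
\dv\,Y=\tfrac43\rho f^3t+2\<\xi_1,Y\> .
\end{equation}
We substitute \eqref{dt} and \eqref{divY} in
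\[
\dv(f^2\theta)=2f^2\big(2t\<L,Y\>+\<\di t,Y\>+t\,\dv\,Y\big).
\]
The terms containing $L$ and $\xi_1$ cancel, and we obtain \eqref{main}.

Next, the sum of \eqref{divxi} for $i=2$ and $i=3$ reads
\[
\dv(\theta-2L)=2\rho f^3-\tfrac s3+2\<\xi_2,\xi_3\>,
\]
and $\<\xi_2,\xi_3\>=|L|^2-\<L,\theta\>-(\frac94-t^2)|Y|^2$ by \eqref{xiY}. Since $\dv\,\theta+2\<L,\theta\>=2q$ by \eqref{main}, and $\dv\,L+|L|^2=f^{-1}\Delta f$, it follows that
\[
f^{-1}\Delta f=q+\big(\tfrac94-t^2\big)|Y|^2+\tfrac s6-\rho f^3 .
\]
This implies \eqref{sub}.
\end{proof}

We now show that the normal components of $\theta$ and $L$ only involve derivatives along $\Sigma$.

\begin{lemma}\label{flux}
At every point of $\Sigma\cap\Omega$, with $(u,v_2,v_3)$ as in the introduction, we have
\begin{align}
\theta(\nu)&=\tfrac23\,t\,\big(\<\nabla_{v_3}u,v_2\>+\<\nabla_{v_2}u,v_3\>\big)=\tfrac23\,t\,(\cL_uh)(v_2,v_3),\label{thetanu}\\
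3L(\nu)&=\big(\tfrac32+t\big)\<\nabla_{v_2}u,v_3\>-\big(\tfrac32-t\big)\<\nabla_{v_3}u,v_2\> .\label{Lnu}
\end{align}
\end{lemma}

\begin{proof}
Let $v_1:=u$. Along $\Sigma$ we can take $\omega_i=\nu\wedge v_i+v_j\wedge v_k$, so that $J_i\nu=v_i$ and
\[
\xi_i(\nu)=-\<J_i\alpha_i,\nu\>=\alpha_i(v_i).
\]
The identification of $\Lambda^+|_\Sigma$ with $\T\Sigma$ is parallel, so $\nabla u=\alpha_3\otimes v_2-\alpha_2\otimes v_3$ on $\T\Sigma$. Therefore $\xi_2(\nu)=-\<\nabla_{v_2}u,v_3\>$ and $\xi_3(\nu)=\<\nabla_{v_3}u,v_2\>$. Both formulas now follow from \eqref{xiY}.
\end{proof}

The Killing field in the next lemma is the one found in \cite{d1983}; we need its boundary value.

\begin{lemma}\label{killing}
Assume that $\Omega=\bM$ and $q\equiv0$. Let $g':=f^2\bg$ and $x:=\rho f$. On any cover of $\bM$ on which $\omega_1$ is globally defined, $(g',J_1)$ is Kähler, with scalar curvature $6x$. The vector field $K:=J_1\mathrm{grad}^{g'}x$ is Killing for both $g'$ and $g$, and $K=f^{-1}u$ along the boundary, where $u=J_1\nu$.
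\end{lemma}

\begin{proof}
Since $Y=0$, the metric $g'$ is Kähler. Its scalar curvature is thus $6$ times the eigenvalue of its Weyl tensor on the Kähler form, and this eigenvalue is $f^{-2}\rho\mu_1=x$. As $g=x^{-2}g'$ is Einstein, the trace-free part of $x\,\Ric^{g'}+2\nabla^{g'}\di x$ vanishes. Hence $\nabla^{g'}\di x$ is $J_1$-invariant, which means that $K$ is Killing for $g'$. Since $K(x)=0$, it is also Killing for $g$. Finally, $\di x=f\,\di\rho$ on the boundary, so $\mathrm{grad}^{g'}x=f^{-1}\nu$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Here $\Omega=\bM$. Since $\mu_2-\mu_3=2tf^3$, Equation \eqref{thetanu} shows that the integrand of \eqref{defH} is $-3f^2\theta(\nu)$. As $\nu$ points inward, \eqref{main} and the divergence theorem yield
\[
\cH^+=6\int_Mf^2q\,\vol\ \ge0 .
\]
If $\cH^+=0$, then $q\equiv0$, and Lemma~\ref{killing} applies on a cover of degree at most $2$. This gives $(iii)$. It also gives $(ii)$, because $f^{-1}u$ is then a conformal Killing field of $h$.

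Conversely, $(ii)$ implies $(\cL_uh)(v_2,v_3)=0$. If $(iii)$ holds, then $\cW^+$ has a multiple eigenvalue everywhere, so $\mu_2=\mu_3$. In both cases $\cH^+=0$.
\end{proof}

\begin{remark}
If $W^-=0$, the proof of Lemma~\ref{lcf} shows that $\cW^+|_\Sigma$ is a constant multiple of the Cotton--York tensor of $h$. For self-dual metrics, the criterion of Theorem~\ref{thm1} thus involves only the oriented conformal infinity.
\end{remark}

\section{Proof of Theorem~\ref{thm2}}

Let $(M,g)$ be as in Theorem~\ref{thm2}. We apply the results of the previous section to both orientations, and distinguish the corresponding objects by the index $\pm$. The functions $f_\pm:=(\mu_1^\pm)^{1/3}$ are continuous on $\bM$. By continuity, Condition $(S)$ holds for $\cW^\pm$ on the whole of $\bM$. Consequently
\[
\Omega_\pm=\{f_\pm>0\}=\{\cW^\pm\ne0\},
\]
and $t_\pm\le c+\frac12<\frac32$ on $\Omega_\pm$. Since $|\theta_\pm|=2t_\pm|Y_\pm|$, there is a constant $C_0$ such that
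\begin{equation}\label{thetaq}
|\theta_\pm|^2\le C_0\,q_\pm\qquad\text{on }\Omega_\pm .
\end{equation}

By Lemma~\ref{lcf}, $\cW^+$ and $\cW^-$ have the same eigenvalues and eigenvectors on $\Sigma$. Reversing the orientation of $M$ keeps $\nu$ fixed and reverses the orientation of $\Sigma$, so it replaces the basis $(u,v_2,v_3)$ by $(u,v_2,-v_3)$. This changes the sign of the right-hand sides of \eqref{thetanu} and \eqref{Lnu}. Thus $f_+=f_-$ on $\Sigma$, and at the points of $\Sigma$ where this function is positive we have
\begin{equation}\label{cancel}
\theta_+(\nu)=-\theta_-(\nu),\qquad \di f_+(\nu)=-\di f_-(\nu).
\end{equation}

\medskip
{\bf Claim A.} The functions $q_\pm$ vanish identically on $\Omega_\pm$.

\smallskip
{\it Proof of Claim A.} For $\varepsilon>0$, choose a smooth function $\chi:\mathbb R\to[0,1]$ which vanishes on $(-\infty,\varepsilon]$, equals $1$ on $[2\varepsilon,\infty)$, and satisfies $0\le\chi'\le2/\varepsilon$. The $1$-forms $\chi(f_\pm)\di f_\pm$ and $\chi(f_\pm)^2f_\pm^2\theta_\pm$ extend by zero to smooth forms on $\bM$. To lighten the formulas, we drop the index $\pm$ and write $\int$ for the \emph{sum} of the integrals over $M$ of the two corresponding expressions. By \eqref{cancel}, the boundary terms in the divergence theorem cancel, so
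\begin{equation}\label{two}
\int\dv\big(\chi(f)\di f\big)=0,\qquad\int\dv\big(\chi(f)^2f^2\theta\big)=0 .
\end{equation}
The first equality, together with \eqref{sub}, gives
\[
\int\chi'(f)|\di f|^2=-\int\chi(f)\Delta f\le\int\big|\rho f^3-\tfrac s6\big|\,f=:C_1,
\]
and $C_1$ is independent of $\varepsilon$. Since $\chi'(f)f^2\le8\varepsilon$, we deduce that
\begin{equation}\label{cap}
\int\chi'(f)^2f^2|\di f|^2\le8C_1\varepsilon .
\end{equation}
The second equality in \eqref{two}, together with \eqref{main}, \eqref{thetaq} and the Cauchy--Schwarz inequality, gives
\[
\int\chi(f)^2f^2q=-\int\chi(f)\chi'(f)f^2\<\di f,\theta\>
\le\Big(C_0\int\chi(f)^2f^2q\Big)^{1/2}\Big(\int\chi'(f)^2f^2|\di f|^2\Big)^{1/2}.
\]
By \eqref{cap}, we thus have $\int\chi(f)^2f^2q\le8C_0C_1\varepsilon$. The claim follows by letting $\varepsilon\to0$, since $q_\pm\ge0$.\qed

\medskip
{\bf Claim B.} $\Omega_+=\Omega_-=\bM$.

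\smallskip
{\it Proof of Claim B.} Fix an orientation and assume that $\Omega\ne\emptyset$. By Claim A, the locally defined form $f^2\omega_1$ is parallel for $f^2\bg$ on $\Omega$. By \S\ref{s23}, $\psi:=f^{-1}\omega_1$ is then a conformal Killing form for $\bg$. Let $\gamma:[0,1]\to\bM$ be a smooth path with $\gamma([0,1))\subset\Omega$. Along $\gamma|_{[0,1)}$, the form $\psi$ is a component of a solution of a linear ordinary differential equation whose coefficients are smooth on $[0,1]$. Hence $|\psi|=\sqrt2/f$ is bounded along $\gamma$, and $\gamma(1)\in\Omega$. Since $\bM$ is connected, we get $\Omega=\bM$.

As $g$ is not hyperbolic, one of the sets $\Omega_\pm$ is non-empty, and thus contains $\Sigma$. The other one is then non-empty as well, because $f_+=f_-$ on $\Sigma$.\qed

\medskip
We can now apply Lemma~\ref{killing} to both orientations, on the universal cover of $\bM$. Let
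\[
r_\pm:=\frac1{\rho f_\pm},\qquad r:=\frac{r_++r_-}2,\qquad p:=\frac{r_+-r_-}2 .
\]
These functions are defined on $M$, and $r>|p|$. They are real-analytic, since $g$ is real-analytic and $r_\pm^{-3}$ are simple eigenvalues of its Weyl endomorphisms. The metrics $r_\pm^{-2}g$ are Kähler for complex structures $J_\pm$ inducing opposite orientations, and their Killing fields are
\[
K_\pm=-J_\pm\mathrm{grad}^g\,r_\pm .
\]

\medskip
{\bf Claim C.} After replacing $J_-$ with $-J_-$ if necessary, $K_+=K_-$.

\smallskip
{\it Proof of Claim C.} Fix a boundary component $\Sigma_0$ of the universal cover. By Lemmas~\ref{lcf} and~\ref{killing}, we can choose the sign of $J_-$ so that $Z:=K_+-K_-$ vanishes on $\Sigma_0$. The field $Z$ is conformal Killing for $\bg$ and smooth up to the boundary, so $\nabla Z=a\,\mathrm{Id}+A$ for some function $a$ and some skew-symmetric $A$. Since $\nabla Z$ vanishes on $\T\Sigma_0$, we get $a=0$ on $\Sigma_0$. Then $A$ has rank at most $1$ on $\Sigma_0$, so it vanishes there too.

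At a zero of a conformal Killing field we have $\nabla^2_{X,X}Z=2\,\di a(X)X-|X|^2\mathrm{grad}\,a$. For $X$ tangent to $\Sigma_0$, both $\nabla^2_{X,X}Z$ and $\di a(X)$ vanish, whence $\di a=0$ along $\Sigma_0$. A conformal Killing field is determined by the values of $Z$, $\nabla Z$ and $\di a$ at one point, so $Z=0$.\qed

\medskip
From now on, all objects refer to the Einstein metric $g$. Let $\omega_\pm:=g(J_\pm\cdot,\cdot)$. Locally there is an orthonormal coframe such that $\omega_\pm=e^1\wedge e^2\pm e^3\wedge e^4$. The forms $r_\pm^{-2}\omega_\pm$ are parallel for $r_\pm^{-2}g$. Hence $r_\pm\omega_\pm$ are conformal Killing for $g$, and
\[
*\,\di(r_\pm\omega_\pm)=3*(\di r_\pm\wedge\omega_\pm)=\pm3J_\pm\di r_\pm=\mp3K_\pm .
\]
By Claim C, the conformal Killing form
\[
\phi:=\tfrac12(r_+\omega_++r_-\omega_-)=r\,e^1\wedge e^2+p\,e^3\wedge e^4
\]
is closed. Claim C also shows that $\di r\in\mathrm{span}(e^1,e^2)$ and $\di p\in\mathrm{span}(e^3,e^4)$. The function $r$ tends to infinity at $\Sigma$, so it is not constant. By analyticity, Proposition~\ref{local} applies on a dense open set.

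In both cases of that proposition, the Laplacian of a function $F(r,p)$ is given by
\begin{equation}\label{lap}
(r^2-p^2)\,\Delta F=\partial_r\big(P\,\partial_rF\big)+\partial_p\big(Q\,\partial_pF\big),
\end{equation}
where the last term vanishes when $p$ is constant, since then $Q(p)=Q'(p)=0$. For $x_\pm:=(r\pm p)^{-1}=r_\pm^{-1}$, a direct computation yields
\[
\Delta x_\pm=-2x_\pm-2(m\pm n)\,x_\pm^4 .
\]
On the other hand, $g$ has scalar curvature $-12$, and $x_\pm^2g$ has scalar curvature $6x_\pm$ by Lemma~\ref{killing}. The conformal change formula thus gives $\Delta x_\pm=-2x_\pm-x_\pm^4$. Comparing the two expressions, we obtain $n=0$ and $m=\frac12>0$. We distinguish two cases.

\smallskip
{\bf Case 1: $p$ is not constant.} Then $g$ has the form $(i)$ of Theorem~\ref{thm2}.

\smallskip
{\bf Case 2: $p$ is constant.} Then $p$ is a multiple root of $z^4+b_2z^2+b_0$. If $p=0$, this gives $b_0=0$ and $b_2=\kappa$. If $p\ne0$, this polynomial is $(z^2-p^2)^2$, and $\kappa=b_2+6p^2=4p^2$. Hence $g$ has the form $(ii)$.

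\medskip
It remains to determine the topology. By \eqref{carter}, \eqref{bolt} and \eqref{lap}, the equalities
\begin{equation}\label{trans}
|\di r|^2=\frac{P(r)}{r^2-p^2},\qquad\Delta r=\frac{P'(r)}{r^2-p^2}
\end{equation}
hold on some open set, and therefore on all of $M$ by analyticity. The function $r$ is proper, with range $[r_0,\infty)$ for some $r_0>0$. Thus $P\ge0$ on this interval and $P(r_0)=0$.

If $P$ had a multiple root $r_1\ge r_0$, we would have $|\di r|\le C|r-r_1|$ locally. The non-empty closed set $\{r=r_1\}$ would then be open, which is absurd. It follows that $r_0$ is the only root of $P$ in $[r_0,\infty)$, and that $P'(r_0)>0$. The critical set of $r$ is thus its minimum set $S$.

At a point of $S$, let $H:=\nabla\di r$ and $\lambda:=P'(r_0)/\big(2(r_0^2-p^2)\big)>0$. Differentiating the first equation in \eqref{trans} twice gives $H^2=\lambda H$, and the second equation gives $\mathrm{tr}\,H=2\lambda$. So $H$ is non-negative of rank $2$. By the splitting lemma, there are local analytic coordinates in which
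\[
r-r_0=y_1^2+y_2^2+F(y_3,y_4),
\]
where $F\ge0$ vanishes to order $d\ge3$ at the origin, or vanishes identically. On $\{y_1=y_2=0\}$, Equation \eqref{trans} implies $F\le C|\di F|^2$ near the origin. The right-hand side vanishes to order at least $2d-2>d$, so $F\equiv0$.

Consequently, $S$ is a closed surface, and it is a non-degenerate critical submanifold of $r$. The function $1/r=2\rho f_+f_-/(f_++f_-)$ is a smooth defining function on $\bM$ whose only critical points lie on $S$, where it attains its maximum. Its gradient flow identifies $\bM$ with the normal disc bundle of $S$. The proof of Theorem~\ref{thm2} is complete.\qed

\end{document}
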